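\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\title{Hamilton decompositions of directed tori with unequal sides}
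\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that there is an absolute constant $C$ such that every Cartesian
product of $d\ge3$ directed cycles of lengths at least $C$ decomposes into
$d$ directed Hamilton cycles. No arithmetic relation between the lengths is
required. Some hypothesis on the lengths is necessary:
$\vec C_3\square\vec C_3\square\vec C_n$ has no Hamilton decomposition when
$n$ is coprime to $6$. The theorem follows from a more general one, which
decomposes every connected abelian Cayley digraph whose $d\ge3$ generators
satisfy no short relation. For completely arbitrary lengths we obtain
$d-O(1)$ arc-disjoint Hamilton cycles, answering a question of Darijani,
Miraftab and Witte Morris.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
For integers $m_1,\ldots,m_d\ge2$, the \emph{directed torus} with these sides is
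\[
 D(m_1,\ldots,m_d)=\vec C_{m_1}\square\cdots\square\vec C_{m_d}
 =\Cay\bigl(\Z_{m_1}\times\cdots\times\Z_{m_d},\{e_1,\ldots,e_d\}\bigr).
\]
Park~\cite{Park} proved that its arcs can be partitioned into $d$ directed
Hamilton cycles whenever $d\ge2$ and $m_1=\cdots=m_d\ge3$. For $d=2$ the
answer depends on the arithmetic of the sides, however long they are: a torus
with two coprime sides is not even Hamiltonian. We show that this dependence
disappears for long sides as soon as there is a third factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $d\ge3$ and all
$m_1,\ldots,m_d\ge C$, the digraph $D(m_1,\ldots,m_d)$ has a decomposition
into $d$ directed Hamilton cycles.
\end{theorem}

The equal-side theorem suggests that $C=3$ should suffice. This is false.

\begin{theorem}\label{thm:obstruction}
If $n\ge5$ and $\gcd(n,6)=1$, then $D(3,3,n)$ has no Hamilton decomposition.
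\end{theorem}

Our constant is large, and we have not computed it. Thus
Theorem~\ref{thm:main} does not recover the cases of~\cite{Park} with $m<C$,
and it leaves the classification for short sides open.

\subsection{Cayley digraphs and arbitrary sides}
In a fixed dimension the product structure plays no part in the proof.

\begin{theorem}\label{thm:cayley}
For every $d\ge3$ there is a constant $C_d$ with the following property. Let
$g_1,\ldots,g_d$ generate a finite abelian group $\Gamma$, and suppose that
$\sum_i a_ig_i\ne0$ for all integer vectors with $0<\max_i|a_i|<C_d$. Then
$\Cay(\Gamma,\{g_1,\ldots,g_d\})$ has a Hamilton decomposition.
\end{theorem}

This covers almost all connected circulant digraphs of any fixed outdegree
$d\ge3$ (Corollary~\ref{cor:circulant}). When no restriction at all is placed
on the sides of a torus, we lose only a bounded number of cycles.

\begin{corollary}\label{cor:packing}
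There is an absolute constant $K$ such that every Cartesian product of $d$
directed cycles of lengths at least $2$ contains at least $d-K$ pairwise
arc-disjoint directed Hamilton cycles.
\end{corollary}

Darijani, Miraftab and Witte Morris~\cite[Question~1.2]{DMM} asked whether the
guaranteed number of arc-disjoint Hamilton \emph{paths} in such a product tends
to infinity with $d$. Corollary~\ref{cor:packing} gives a positive answer that
is optimal up to the additive constant.

\subsection{Previous work}
For two factors, Hamiltonicity was characterized by Rankin~\cite{Rankin} and
by Trotter and Erd\H os~\cite{TE}, and decomposability by
Keating~\cite{Keating}. Curran and Witte~\cite{CW} found one Hamilton cycle in
every product of at least three directed cycles. Two arc-disjoint Hamilton
paths exist in every product of at least two, by~\cite{DMM,ParkPaths}.
Undirected products of cycles always decompose~\cite{AS}. Abelian Cayley
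digraphs of outdegree three need not be Hamiltonian, as Locke and
Witte~\cite{LW} showed, so Theorem~\ref{thm:cayley} also needs some hypothesis
on the generators.

The closest earlier result is the equal-side theorem~\cite{Park}, which followed
the three-dimensional constructions in~\cite{Knuth,Park3}. Its proof lifts
factorizations from quotients in which coordinate directions are merged. For
coprime sides such a merger collapses both directions to loops, and a
different method is needed. We retain from~\cite{Park} the description by
height layers and return maps, and the splitting of a product into products of
Hamilton cycles.

Two other ideas are borrowed. Counting cycles by their homology on a torus is
the method of~\cite{CW}, and sign obstructions go back to~\cite{Rankin}. The
correspondence between three-edge-colourings of the honeycomb and foldings of
the triangular lattice is due to Di Francesco and Guitter~\cite{DG}; see
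Mohar and Salas~\cite{MS} for related parity invariants on the torus.

\subsection{Flexible layers and cycle joining}
We work in the universal cover $\Z^d$, where different height layers can be
coloured independently. We construct a finite family of periodic layer
colourings with two features. Any member can be planted inside any other at the
cost of a bounded collar. Moreover, local changes in boundedly many layers can
permute the paths of one colour without affecting the connections of the other
colours. The second feature comes from a commutator, as in permutation puzzles,
and it is here that three colours are needed.

These colourings are not periodic under the relations of $\Gamma$. We absorb
the mismatch along hyperplanes that are almost parallel to the layers, so that
locally only a bounded number of layers are disturbed. Local changes in a slab
then join the cycles of each colour, provided that their number is odd. For
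$d\ge4$ this parity can be corrected locally. For $d=3$ it is determined by
homology, and the formula for it also gives Theorem~\ref{thm:obstruction}.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Parameters & Construction & Conclusion\\
\midrule
Fixed $d\ge3$ & Flexible families & Theorem~\ref{thm:flexible}\\
Fixed $d\ge3$ & Cycle joining in a slab & Theorem~\ref{thm:joining}\\
Fixed $d\ge4$ & Initial factorization by twisting & Proposition~\ref{prop:twist}\\
$d=3$ & Initial factorization by folding & Proposition~\ref{prop:fold}\\
Tori with $d\ge45$ & Regrouping of factors & Section~\ref{sec:consequences}\\
\bottomrule
\end{tabular}
\end{center}

\section{Layers and local changes}\label{sec:layers}
Permutations are composed from right to left. A permutation is \emph{finitary}
if it moves finitely many points. We often use the fact that $3$-cycles whose
supports form a connected hypergraph generate all even finitary permutations of
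the union of their supports.

\subsection{Layers and patterns}
Let $\Lambda\le\Z^d$ have finite index, and put $\Gamma=\Z^d/\Lambda$ and
$D(\Lambda)=\Cay(\Gamma,\{e_1,\ldots,e_d\})$. Every digraph in
Theorem~\ref{thm:cayley} has this form. We call $\Lambda$ \emph{sparse enough}
if its shortest nonzero vector is sufficiently long. A \emph{factorization}
colours the arcs with $1,\ldots,d$ so that each colour is a permutation of the
vertices. We identify factorizations of $D(\Lambda)$ with $\Lambda$-invariant
factorizations of $\Z^d$.

Write a point of $\Z^d$ as $(x,t)$, where $x\in\Z^{d-1}$ lists its first $d-1$
coordinates and the \emph{height} $t$ is the sum of all $d$ coordinates. Then
$e_i=(u_i,1)$, where $u_1,\ldots,u_{d-1}$ is the standard basis and $u_d=0$.
Distances are taken in the maximum norm in these coordinates, and a \emph{box}
is a ball in this norm.

The arcs leaving height $t$ form \emph{layer $t$}. It is a copy of the
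bipartite graph $L_d$ that has a source and a target at each $x\in\Z^{d-1}$,
with an edge of direction $i$ from the source $x$ to the target $x+u_i$. We
regard both vertices at $x$ in layer $t$ as located at $(x,t)$. A
\emph{pattern} is a proper edge-colouring of $L_d$ with $d$ colours. We view it
as a tuple $\Phi=(\Phi_1,\ldots,\Phi_d)$ of permutations of $\Z^{d-1}$. A
factorization of $\Z^d$ is an arbitrary choice of one pattern for each layer.

Let $\Lambda^*$ be the lattice of linear forms that are integral on $\Lambda$.

\begin{lemma}[Approximation]\label{lem:dense}
Fix $d$, an integer $k\ge1$, and $\delta>0$. If $\Lambda$ is sparse enough,
then every coset of $k\Lambda^*$ comes within $\delta$ of every real linear
form.
\end{lemma}
\begin{proof}
By Banaszczyk's transference theorem~\cite{Ban}, the Euclidean covering radius
of $\Lambda^*$ times the length of a shortest nonzero vector of $\Lambda$ is at
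most $d/2$.
\end{proof}

Given a radius $R$, we shall take $\ep\ll1/R$ and $\delta\ll\ep/R$, and call a
form $\xi$ \emph{flat} if it is within $\delta$ of $(x,t)\mapsto\ep t$. A flat
form increases by between $\ep/2$ and $2\ep$ along each arc. In a box of radius
$2R$ its total variation is as small as we wish, and its variation within one
layer is less than $\ep/4$. In particular, at most one layer of the box has
values of $\xi$ on both sides of a given number.

\subsection{Flexible families}
A \emph{finite change} of a pattern $\Phi$ is a pattern $\Phi'$ that differs
from it on finitely many edges. Its \emph{sign vector} is
$(\sgn\Phi_c^{-1}\Phi'_c)_{c\le d}$. Two patterns are \emph{adjacent} if the
edges on which they differ form a graph whose components have bounded diameter.
Since these components are vertex-disjoint, we may \emph{switch} any collection
of them from one pattern to the other and still have a pattern.

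Let $\cF$ be a set of patterns. A \emph{word} is a finite sequence
$w=(\Phi^1,\ldots,\Phi^k)$ of members of $\cF$, thought of as consecutive
layers. Its \emph{product} is the tuple of permutations
$w_c=\Phi^k_c\cdots\Phi^1_c$. A \emph{perturbation} $w'$ replaces each letter
by a finite change of it, and its \emph{effect} is the tuple
$(w_c^{-1}w'_c)_{c\le d}$ of finitary permutations. An effect is \emph{pure in
colour $c$} if all its other entries are the identity.

\begin{definition}\label{def:flexible}
A nonempty set $\cF$ of patterns on $L_d$ is \emph{flexible} if the following
hold.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Its members are invariant under a common lattice $\Pi$ with
$\Z^{d-1}/\Pi$ finite and cyclic. The set $\cF$ is closed under all
translations and is connected under adjacency.
\item Each colour is used in each direction by some member.
\item For each colour $c$, every even finitary permutation of $\Z^{d-1}$ occurs
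as a pure effect in colour $c$.
\item If $d\ge4$, the sign vectors of the finite changes of members generate
$\{\pm1\}^d$.
\end{enumerate}
\end{definition}

The next two lemmas assume only (F1), which implies that $\cF$ is finite.

\begin{lemma}[Planting]\label{lem:plant}
There is a constant $\kappa$ with the following property. Let
$\Phi,\Phi'\in\cF$, and let a pattern agree with $\Phi$ at every vertex of a
set $U$. Then it can be changed, on edges inside $U$ only, so as to agree with
$\Phi'$ at every vertex farther than $\kappa$ from the complement of $U$.
\end{lemma}
\begin{proof}
Take a chain $\Phi=\Phi^0,\ldots,\Phi^k=\Phi'$ of adjacent members, and let
$\Delta$ bound the diameters of the difference components. Put $U_0=U$. At
step $j$, switch the components of the difference of $\Phi^{j-1}$ and $\Phi^j$
that lie in $U_{j-1}$. The result agrees with $\Phi^j$ on the set $U_j$ of
vertices farther than $\Delta$ from the complement of $U_{j-1}$. Both $k$ and
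$\Delta$ are bounded because $\cF$ is finite.
\end{proof}

Call a word \emph{balanced} if every entry of its product is a translation by a
vector of $\Pi$. The vector may depend on the colour.

\begin{lemma}[Composition of effects]\label{lem:compose}
\leavevmode
\begin{enumerate}
\item Every word is an initial segment of a balanced word.
\item Translates of effects are effects. If $g$ is an effect and $w$ is a
word, then $(w_c^{-1}g_cw_c)_c$ is an effect.
\item For every effect $g$ there is a balanced word, with product $(T_c)_c$,
such that $(T_c^{-1}h_cT_c\,g_c)_c$ is an effect for every effect $h$. In
particular, $hg$ is an effect whenever $h$ is pure, and the pure effects in a
given colour form a group.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Some power of the word acts trivially on $\Z^{d-1}/\Pi$ in every colour.
In colour $c$ it then has the form $x\mapsto x+v_c(x)$, where $v_c(x)\in\Pi$
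depends only on $x$ modulo $\Pi$. Concatenate the translates of this power by
all coset representatives of $\Pi$, beginning with $0$. The product in colour
$c$ is translation by $\sum_{y\bmod\Pi}v_c(y)$.

(ii) Translate the perturbed word, or place $w$ before it.

(iii) Letters appended to a word do not alter an effect, so by (i) we may
realize $g$ on a balanced word. Follow it by a perturbed word realizing $h$.
If $h$ is pure in colour $c$, translating $h$ first cancels the conjugation by
$T_c$. Finally, every effect has finite order.
\end{proof}

\section{Construction of flexible families}\label{sec:flexible}
\begin{theorem}\label{thm:flexible}
For every $d\ge3$ there is a flexible family $\cF_d$ on $L_d$.
\end{theorem}

The proof is by induction on $d$ and occupies this section.

\subsection{The honeycomb}\label{sec:honeycomb}
The graph $L_3$ is the honeycomb. Its faces are indexed by $z\in\Z^2$: face $z$
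has sources $z+u_i$ and targets $z+u_i+u_j$ for $i\ne j$. Its \emph{type} is
$\tau(z)=z_1+2z_2\in\Z_3$. Note that $\tau(u_i)=i$, and that each vertex lies
on one face of each type.

For a bijection $\beta:\Z_3\to\{1,2,3\}$, give the edge of direction $i$ at the
source $x$ the colour $\beta(\tau(x)-i)$. Let $\cF_3$ consist of these six
patterns. Face $z$ is coloured alternately with $\beta(\tau(z)\pm1)$. Two
members that differ by a transposition of colours therefore differ exactly on
the faces of one type, and are adjacent. Hence (F1) holds with $\Pi=\ker\tau$,
and (F2) is clear. Planting in $\cF_3$ consists of switching two-coloured
faces. Each such switch multiplies the two colours concerned by $3$-cycles, so
it preserves all signs.

Each colour of each member has mean displacement $(1/3,1/3)$. Thus a balanced
word translates all three colours by the same vector, and
Lemma~\ref{lem:compose} shows that the effects form a group. Let $\rho_z$ be a
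$3$-cycle on the sources of face $z$. Any face carries any pair of colours in
some member. Hence the group contains effects
\[
 (\rho_z,\rho_z^{\pm1},1)\qquad\text{and}\qquad(\rho_{z'},1,\rho_{z'}^{\pm1})
\]
for all $z,z'$. If $z$ and $z'$ are neighbouring faces, they share exactly one
source, and the commutator of these effects is a pure $3$-cycle in colour $1$.
The pure effects in colour $1$ are normalized by all the $\rho_z$, which
generate every even finitary permutation. They therefore include all
$3$-cycles. The other colours are symmetric, which proves (F3).

The following local modification will be needed for (F4).

\begin{lemma}[Crossing two edges]\label{lem:cross}
There are disjoint edges $f=xy$ and $f'=x'y'$ of $L_3$, with sources $x,x'$,
that have the following property. For each $\Phi\in\cF_3$, the graph
$L_3-\{f,f'\}$ has two proper three-edge-colourings such that:
\begin{enumerate}
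\item both agree with $\Phi$ outside a bounded neighbourhood of $f$;
\item in both, colour $1$ is missing at $x,y'$ and colour $2$ is missing at
$x',y$;
\item after $xy'$ is added in colour $1$ and $x'y$ in colour $2$, their sign
vectors relative to $\Phi$ have opposite products.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the faces with $\Z[\zeta]$, where $\zeta=e^{i\pi/3}$, and put
\[
 N=\{0,\ 1,\ \zeta^2,\ \zeta^4\},\qquad
 N'=\{1-\zeta,\ 1,\ -\zeta,\ 2-2\zeta\}.
\]
Each set consists of a central face, listed first, and three alternate
neighbours. Let $f$ separate the faces $1$ and $2$, and let $f'$ separate $0$
and $1-\zeta$. Both edges lie on the boundary cycles of both regions. The two
regions lie on the same side of $f$ and on opposite sides of $f'$.

For either region, plant a member of $\cF_3$ in which the three outer faces
have colours $1,2$, and then switch the central face. The boundary cycle now
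alternates between $1$ and $2$. Switching it if necessary, we may assume that
$f$ has colour $1$. When the boundary is traversed with the region on the left,
the colour of an edge is determined by whether it is traversed from its source
or from its target. So $f'$ has colour $1$ for one region and colour $2$ for
the other. So far we have only switched two-coloured cycles, which preserves
the product of the signs.

Now delete $f,f'$ and interchange the colours on the remaining boundary path
that starts at $y$. This path ends at $x'$ if $f'$ had colour $1$, and at $y'$
if it had colour $2$. In either case (ii) holds. Let the path contain $k$
sources, and add the two new edges. Colour $1$ has been multiplied by a
$(k+1)$-cycle in both cases. Colour $2$ has been multiplied by a $k$-cycle in
the first case and by a $(k+1)$-cycle in the second.
\end{proof}

\subsection{Adding a direction}
Suppose that $\cF_d$ is flexible, with lattice $\Pi$. A pattern on $L_{d+1}$ is
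the same thing as a factorization, into $d+1$ colours, of the digraph $\Z^d$
with a loop added at every vertex. We construct these as follows.

A \emph{line} is a two-way infinite directed path in $\Z^d$. Start with a
\emph{base} $\Phi\in\cF_d$, placed on every layer of $\Z^d$, and with a system
of lines, each assigned a colour in $\{1,\ldots,d\}$. By (F1), (F2) and
Lemma~\ref{lem:plant}, any arc can be given any colour by planting in a ball of
fixed radius in its layer. Suppose that the lines are far enough apart for
these balls to be disjoint. We \emph{adapt} the base by giving every arc of a
line the colour of that line in this way. Then we exchange colours with the
loops: the arcs of the lines receive colour $d+1$, the loops on a line receive
the colour of the line, and all other loops receive colour $d+1$. The result is
a pattern on $L_{d+1}$.

Choose a large integer $M$. It should be much larger than the planting radius,
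the index of $\Pi$, the diameters of the difference components in $\cF_d$, and
the extent of the finitely many perturbations and finite changes used below.
Write $\one=e_1+\cdots+e_d$. Choose a prime $p$ not dividing the index of
$\Pi$, and a homomorphism $\psi:\Z^d\to\Z_p$ whose kernel contains $\one$ but
has no vector within distance $M^2$ of $\R\one$ other than the multiples of
$\one$. For example, send a basis of $\Z^d/\Z\one$ to rapidly increasing
integers and take $p$ larger still. The lattice
\[
 \Pi'=(\Pi\times\Z)\cap\ker\psi
\]
has finite cyclic quotient in $\Z^d$.

Given $a\in\Z^d$ and an ordering of $e_1,\ldots,e_d$, let $\ell$ be the line
through $a$ whose steps from $a$ repeat this ordering periodically. It is
invariant under translation by $\one$. Use the lines
\begin{equation}\label{eq:lines}
 \ell+jM(e_1-e_2)+\pi\qquad(1\le j\le2d,\ \pi\in\Pi'),
\end{equation}
with colours $\lceil j/2\rceil$. Distinct lines are at distance at least $M/2$.
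Let $\cF_{d+1}$ be the set of all patterns obtained in this way, from any base,
any $a$, any ordering, and any $\Pi'$-invariant choice of adaptations.

\emph{Verification of \textup{(F1)}.}
The family is $\Pi'$-invariant and closed under translations. Consider first
two members with the same lines and with equal or adjacent bases. They agree on
all loops, so each difference component lies in one layer of $\Z^d$. It meets
at most one adaptation ball, because $M$ is large. Hence the two members are
adjacent.

Next take the same base and the same point $a$, with two different orderings.
The patterns differ only near the lines, and corresponding lines meet once in
every $d$ heights. At such a height no nearby loop changes colour. A path in
$L_{d+1}$ can pass between consecutive layers of $\Z^d$ only through a loop, so
the difference components are again bounded.

Finally, if the ordering begins with $e_i$, then the same lines are described
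by the point $a+e_i$ and the rotated ordering. These three observations connect
any two members.

\emph{Verification of \textup{(F2)}.}
Colour $d+1$ uses the loops and all directions along the lines. An old colour
uses the loops on its lines, and it uses any prescribed old direction away from
the lines if the base is chosen suitably.

\subsection{Pure effects}
We verify (F3). Fix $c\le d$ and $i<j<d$. Take a perturbed word over $\cF_d$
whose effect is a pure $3$-cycle on $\{0,u_i,u_j\}$ in colour $c$. Replace its
$t$th letter by the member of $\cF_{d+1}$ with that base and with $a=0$, whose
lines are far from the origin. Perform the $t$th finite change in layer $t-1$
of $\Z^d$. Near the origin, every old colour raises the height by one at each
step. So only paths that begin at height zero meet the changes, and they behave
exactly as in the original word. We obtain the same pure $3$-cycle on the
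points of height zero. By Lemma~\ref{lem:compose}, every even finitary
permutation of the points of any one height is now a pure effect in colour $c$.

Choose a member $\Phi'\in\cF_{d+1}$ and three points of equal height, exactly
one of which lies on a line of colour $c$. The map $(\Phi'_c)^{-1}$ fixes that
point and lowers the other two. By Lemma~\ref{lem:compose}(ii) we get a pure
$3$-cycle meeting two consecutive heights. Its translates connect all heights,
which proves (F3) for $c\le d$.

For colour $d+1$, interchange two consecutive steps $e_i,e_j$ of one line,
starting from its vertex $v$, and adapt the new arcs. This is a finite change.
Its effect $g$ has $g_{d+1}$ equal to a $3$-cycle on $\{v,v+e_i,v+e_j\}$. Apply
Lemma~\ref{lem:compose}(iii), with $h$ a translate of $g$ chosen so that the
new effect is $g_{d+1}^2$ in colour $d+1$. Each other entry is a product of two
conjugates of $g_c$. It is therefore even, and can be cancelled by a pure
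effect. Since $v$ and the pair $i\ne j$ are arbitrary, (F3) follows.

\subsection{Signs}
We verify (F4). Replacing a step $e_j$ by $e_i$ displaces the rest of a line by
$e_i-e_j$. Lines can thus be steered freely in the transverse lattice, which
has rank $d-1\ge2$. Take the two lines of colour $c$ with $\pi=0$
in~\eqref{eq:lines}. Over a finite range of heights, steer them around each
other so that they exchange their forward tails, keeping all lines well
separated. After adaptation this is a finite change.

Its sign in colour $d+1$ is $-1$. Indeed, let $V,V'$ be the old and new
permutations of this colour. A finitary height-preserving permutation carries
the new lines onto the old ones, except that the heads of two arcs in one layer
are exchanged. Thus $V'$ is conjugate, by a finitary permutation, to the product
of $V$ and a transposition.

If $d\ge4$, a finite change of a base can be performed in one layer far from
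the lines. It keeps its signs in the old colours and fixes colour $d+1$.
Together with the preceding exchange, these changes give (F4).

It remains to treat $d=3$. An old colour $c'$ of a pattern on $L_4$ has the
form $\Psi_{c'}V_{c'}^{-1}$, where $\Psi$ is the adapted factorization of
$\Z^3$ and $V_{c'}$ is the shift along the lines of colour $c'$. Adaptations
preserve signs. The exchange above therefore has sign $-1$ exactly in colours
$c$ and $4$. These vectors generate all sign vectors with product $1$, and we
need just one with product $-1$.

Take neighbouring lines of colours $1$ and $2$, and place a translate of the
edges $f,f'$ of Lemma~\ref{lem:cross} in one layer near them. Replace the two
lines by four disjoint half-lines that agree with them outside a finite region.
The half-lines of colour $1$ end at $x$ and start at $y'$; those of colour $2$
end at $x'$ and start at $y$.

In finitely many other layers, two arcs that need the colours $1$ and $2$ may
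be close together. They can still be adapted. Two distinct edges have different
colours in a member of $\cF_3$, either at once or after switching a face that
contains only one of them. We may then permute the colours and plant.

In the distinguished layer, give $f,f'$ colour $4$ and use either colouring of
Lemma~\ref{lem:cross}. Exchange colours with the loops along the half-lines as
before. By part (ii) of that lemma, both choices are patterns on $L_4$, and
they are finite changes of the original one. By part (iii), their sign vectors
have opposite products. This proves (F4) and completes the proof of
Theorem~\ref{thm:flexible}.\qed

\section{Cycle joining in a slab}\label{sec:joining}
Fix the families $\cF_d$ of Section~\ref{sec:flexible}. A factorization of
$\Z^d$ is \emph{$(R,q)$-tame} if, inside every box of radius $R$, all but at
most $q$ of the layers agree with a member of $\cF_d$. The member may vary from
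layer to layer.

\begin{theorem}[Cycle joining]\label{thm:joining}
For all $d\ge3$ and $q$ there is an $R$ such that the following holds when
$\Lambda$ is sparse enough. Suppose that $D(\Lambda)$ has an $(R,q)$-tame
factorization. If $d=3$, suppose also that each colour has an odd number of
cycles. Then $D(\Lambda)$ has a Hamilton decomposition.
\end{theorem}
\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $d$ and $q$ alone. We
take $R$ much larger than all the bounded quantities that occur, then choose
$\ep$ and $\delta$, and finally take $\Lambda$ sparse enough.

\emph{Step 1: a periodic background.}
For each colour $c$, each pair $i<j<d$ and each coset representative $x$ of
$\Pi$, choose a balanced word that can be perturbed to give a pure $3$-cycle on
$\{x,x+u_i,x+u_j\}$ in colour $c$. Concatenate these words to a balanced word
$w$, of length $L$. Since its blocks are $\Pi$-invariant and act as
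translations in $\Pi$, every translate of each of these $3$-cycles is a pure
effect of a perturbation of $w$ nearby. These $3$-cycles generate the even
permutations of any large cube. We conclude:
\begin{quote}
$(*)$ For every $r$ there is a $k$ such that each even permutation of a set of
diameter at most $r$ is the pure effect, in any chosen colour, of a
perturbation of $w^k$ confined to distance $k$ from the set.
\end{quote}
Let $\Psi$ be the factorization of $\Z^d$ whose layers repeat $w$ periodically.

\emph{Step 2: planting the background.}
By Lemma~\ref{lem:dense}, there are linearly independent flat forms
$\xi_1,\ldots,\xi_d\in\Lambda^*$. Call the sets on which all
$\lfloor\xi_j\rfloor$ are constant \emph{cells}. They are parallelepipeds, and
$\Lambda$ permutes them freely. Choose a bounded $r_0$ such that distinct
members of $\cF_d$ differ on every ball of radius $r_0$.

Consider one cell from each $\Lambda$-orbit, a layer $t$, and a member
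$\Phi\in\cF_d$. Let $U$ be the set of vertices of layer $t$ whose $r_0$-ball in
that layer lies in the cell and is coloured according to $\Phi$. These sets are
pairwise disjoint. In each of them, plant layer $t$ of $\Psi$ by
Lemma~\ref{lem:plant}, and copy the changes to the other cells by $\Lambda$.
For $d=3$ this only switches faces, so each colour still has an odd number of
cycles.

In a box of radius $R$, each $\lfloor\xi_j\rfloor$ changes value at most once.
Call a layer of the box a \emph{break} if it is the first to contain such a new
value, or if it is one of the $q$ exceptions to tameness. Between consecutive
breaks the layers lie in a single cell. In the concentric box of radius $R/2$,
the new factorization therefore agrees with a translate of $\Psi$ between
consecutive breaks.

\emph{Step 3: parity.}
Suppose that $d\ge4$. By (F4), there are $d$ finite changes of members whose
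sign vectors generate $\{\pm1\}^d$. In $d$ different layers of one box, none of
them a break, plant these members on balls of bounded radius, and copy the
result by $\Lambda$. By performing a suitable subset of the finite changes, we
make the number of cycles of every colour odd. Count the $d$ layers as further
breaks.

In all dimensions we now have an odd number of cycles in each colour, and at
most $q'=q+2d$ breaks in every box of radius $R/2$.

\emph{Step 4: the required permutations.}
Put $\vartheta=\xi_1/\ep$ and $\Lambda'=\Lambda\cap\ker\xi_1$. Fix a colour
$c$. A \emph{strand} is a two-way infinite path of this colour in $\Z^d$, and
its \emph{start} is its first vertex with $\vartheta\ge0$. Let $\Sigma$ be the
finite set of strands modulo $\Lambda'$. Since $\xi_1$ is integral on
$\Lambda$, the slab $\{0\le\vartheta<1/\ep\}/\Lambda'$ embeds in $\Gamma$. Every
cycle of colour $c$ in $D(\Lambda)$ contains the image of a start. Following
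the colour from one such image to the next defines a permutation $\pi$ of
$\Sigma$ with the same, odd, number of cycles.

Every start is within bounded distance of the hyperplane $\vartheta=0$, and
every point of that hyperplane is within bounded distance of a start. Joining
strands whose starts are within a suitable bounded distance therefore gives a
connected graph on $\Sigma$. The cube of a connected graph has a Hamilton
path~\cite{Sek}. Hence we can list $\Sigma$ as $s_1,\ldots,s_N$ so that
consecutive strands have representatives whose starts are within bounded
distance.

Let $\sigma_i$ be the transposition of $s_i$ and $s_{i+1}$. Choose a set $I$ of
indices such that the pairs $\{s_i,s_{i+1}\}$, $i\in I$, form a spanning tree on
the set of cycles of $\pi$. Then $|I|$ is even. Let $\alpha_0$ and $\alpha_1$
be the products of the $\sigma_i$ over the even and the odd $i\in I$,
respectively, and put $\alpha=\alpha_1\alpha_0$. When we multiply $\pi$ by
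these transpositions in turn, each joins two cycles. So $\pi\alpha$ is a single
cycle.

Either $\alpha_0$ and $\alpha_1$ are both even, or all three factors of
\[
 \alpha=(\alpha_1\sigma_1)(\sigma_1\sigma_2)(\sigma_2\alpha_0)
\]
are even. An even product of transpositions $\sigma_i$ whose indices have one
parity is a product of distinct commuting elements $\sigma_i\sigma_{i+2}$. Thus
$\alpha$ is a product of at most three \emph{stages}. Each stage is a product of
commuting even permutations, at most one for each quadruple
$\{s_i,\ldots,s_{i+3}\}$ and supported on it. We call these \emph{moves}.

\emph{Step 5: inserting the moves.}
We shall work in the range $0\le\vartheta\le\Theta$, where $\Theta$ is a
bounded number fixed below. Since $R\gg\Theta$, two strands that come within
bounded distance in this range stay in one box of radius $R/2$ throughout it.
For two strands of the same colour, the relative position changes by at most
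one in each layer. Between breaks it is periodic with period $L$, because $w$
is balanced. So in the whole range
\begin{equation}\label{eq:drift}
 \text{their relative position changes by at most }(q'+1)(L+1).
\end{equation}
This bound does not depend on $\Theta$.

By~\eqref{eq:drift}, the four strands of a move stay within a bounded distance
$r$ of one another. Take $k$ from $(*)$. There is a bounded $H$ such that,
within any $\vartheta$-interval of length $H$, these strands pass through $k$
complete periods of a translate of $\Psi$, away from the ends of the interval.
There we can perform the move by a pure perturbation. Its \emph{zone} is the
part of these $kL$ layers within a bounded distance of the four strands. We
take this distance large enough that every path using a changed edge stays in
the zone during all $kL$ layers. Perturbations with disjoint zones then act
independently.

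If the zones of two moves of one colour meet, then by~\eqref{eq:drift} the
starts of their strands are within a bounded distance, again independent of
$\Theta$. A move can therefore conflict with only boundedly many other moves of
its stage. Greedy colouring divides each stage into at most $B$ \emph{rounds}
of mutually nonconflicting moves, where $B$ is bounded and independent of
$\Theta$. Put $\Theta=3dBH$. Assign disjoint $\vartheta$-intervals of length
$H$ to the rounds of all the colours, respecting the order of the stages.

Perform every move in the interval of its round, together with all its
$\Lambda$-translates. The zones are disjoint in $\Gamma$, since the slab embeds
and $\Lambda$ is sparse. The moves of other colours do not alter the
connections of colour $c$, so its return permutation becomes $\pi\alpha$. Every
colour is now a Hamilton cycle.
\end{proof}

\section{Initial factorizations}\label{sec:initial}
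\subsection{Twisting along one family of hyperplanes}
\begin{proposition}\label{prop:twist}
For all $d\ge3$ and $R$, if $\Lambda$ is sparse enough, then $D(\Lambda)$ has
an $(R,1)$-tame factorization.
\end{proposition}
\begin{proof}
We may assume that $R$ is large. Let $u$ generate $\Z^{d-1}/\Pi\cong\Z_s$, and
define $\varphi:\Z^d\to\Z_s$ by $x\equiv\varphi(x,t)u\pmod\Pi$. The forms
$\xi\in\Lambda^*$ with $\xi(\lambda)\equiv\varphi(\lambda)\pmod s$ for all
$\lambda\in\Lambda$ make up a coset of $s\Lambda^*$. By Lemma~\ref{lem:dense},
one of them is flat.

By (F1), there is a chain $\Phi^0,\ldots,\Phi^m$ of adjacent members in which
$\Phi^m$ is the translate of $\Phi^0$ by $u$. Extend it to all integer indices
by letting $\Phi^{j+m}$ be the translate of $\Phi^j$ by $u$. In each layer,
colour the region $|m\xi-j|<2/3$ as follows. Begin with $\Phi^{j-1}$, and
switch to $\Phi^j$ every difference component on which $\max m\xi\ge j$. The
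form $m\xi$ varies very little on a component. So the prescriptions for $j$ and
$j+1$ both give $\Phi^j$ on their overlap, and together they define a
factorization of $\Z^d$.

A vector $\lambda\in\Lambda$ with $\xi(\lambda)=k$ increases $m\xi$ by $km$. It
also carries $\Phi^j$ to $\Phi^{j+km}$, because $\varphi(\lambda)\equiv k$. The
factorization is therefore $\Lambda$-invariant. In a box of radius $2R$, at most
one layer has values of $m\xi$ on both sides of an integer. Every other layer
agrees with some $\Phi^j$ in the concentric box of radius $R$.
\end{proof}

\subsection{The sign formula in dimension three}
Let $d=3$ and let $\Lambda$ be arbitrary. Write $g$ for the least positive
height of a vector of $\Lambda$, and put
\[
 \Lambda_0=\{x\in\Z^2:(x,0)\in\Lambda\},\qquad n_0=[\Z^2:\Lambda_0].
\]
The arcs of $D(\Lambda)$ fall into $g$ layers, each a copy of $L_3/\Lambda_0$.
If a colour uses $n_i$ arcs of direction $i$ in a layer, call $v=(n_1,n_2)$ its
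\emph{class} there. The three classes in a layer have sum $(n_0,n_0)$. For
$v\in\Lambda_0$ define
\[
 Q(v)=v_1+v_2+\one_{\{v\notin2\Lambda_0\}}\pmod2.
\]
This depends only on $v$ modulo $2\Lambda_0$.

\begin{lemma}[Sign formula]\label{lem:sign}
The classes $v^0,\ldots,v^{g-1}$ of a colour $S$ in the $g$ layers lie in
$\Lambda_0$, and its number of cycles satisfies
\[
 \cyc(S)\equiv[\Gamma:\langle e_3\rangle]+\sum_{t=0}^{g-1}Q(v^t)\pmod2.
\]
\end{lemma}
\begin{proof}
Let $T$ be translation by $e_3$, which has $[\Gamma:\langle e_3\rangle]$
cycles. At height $t$, the permutation $T^{-1}S$ acts on $\Z^2/\Lambda_0$ with
steps $u_1,u_2,0$. Its cycles with nonzero steps are disjoint simple closed
curves on the torus $\R^2/\Lambda_0$, with nonzero nonnegative displacements.
They therefore all have the same displacement, which is primitive in
$\Lambda_0$. If there are $k$ of them, then $v=v^t$ is $k$ times this vector, so
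$k$ is odd exactly when $v\notin2\Lambda_0$. The sign at height $t$ is
$(-1)^{v_1+v_2-k}=(-1)^{Q(v)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Here $g=1$, $n_0=9n$ and $[\Gamma:\langle e_3\rangle]=9$. Suppose that a
Hamilton decomposition exists, and fix a colour. For a coset $X$ of
$\langle e_1-e_2\rangle$, let $k(X)$ count the vertices of $X$ that this colour
leaves in direction $3$. Counting its arcs into $X+e_1=X+e_2$ gives
\[
 3=\bigl(3-k(X)\bigr)+k(X+e_1-e_3).
\]
Since $3\nmid n$, the element $e_1-e_3$ generates
$\Gamma/\langle e_1-e_2\rangle\cong\Z_3\times\Z_n$. So $k$ is constant. It is
positive for each of the three Hamilton cycles, and the three values sum to
$3$. Hence $k=1$, and each colour has $n_3=3n$ and $n_1+n_2=6n$.

Lemma~\ref{lem:sign} requires $Q(n_1,n_2)=0$, which now forces
$(n_1,n_2)\in2\Lambda_0$. Thus every colour uses an even number of arcs of
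direction $1$. But the total number of these arcs is $9n$, which is odd.
\end{proof}

In that example the possible classes are too restricted. The congruences
themselves can always be solved.

\begin{lemma}\label{lem:classes}
For each $b\in\Z_2$ there are three vectors of $\Lambda_0$ with sum $(n_0,n_0)$
on each of which $Q$ takes the value $b$.
\end{lemma}
\begin{proof}
Put $\ell(v)=v_1+v_2\bmod2$. On the four-element group $\Lambda_0/2\Lambda_0$,
the function $Q$ takes one value at a single point $p$ and the other value at
the remaining three points. Here $p=0$ if $\ell$ vanishes on $\Lambda_0$, and
otherwise $p$ is the nonzero element of $\ker\ell$. Both $p+p+p$ and the sum of
the other three points equal $p$. It therefore suffices to show that
$(n_0,n_0)\equiv p$.

We have $\ell(n_0,n_0)=0$ and
$(n_0,n_0)\equiv n_0(u_1-u_2)\pmod{2\Lambda_0}$. The last vector lies in
$2\Lambda_0$ exactly when $u_1-u_2$ generates a subgroup of even index in
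$\Z^2/\Lambda_0$. This happens exactly when $\ell$ vanishes on $\Lambda_0$, as
required.
\end{proof}

\subsection{Foldings}
Let $\omega_1,\omega_2,\omega_3$ be the projections of the standard basis of
$\R^3$ to the plane $y_1+y_2+y_3=0$, and let $P$ be the lattice they generate.
The lines $y_c-y_{c'}\in\Z$ triangulate the plane, with vertex set $P$. Define
the \emph{type} on $P$ as the homomorphism to $\Z_3$ that sends every
$\omega_c$ to $1$. The points of type zero are those with integer coordinates,
and every triangle has one vertex of each type.

The centres of the faces of $L_3$ also form a triangular lattice. Put
$f_1=-u_2$, $f_2=u_1$ and $f_3=u_2-u_1$, so that $\tau(f_i)=1$. The faces $z$
and $z+f_i$ share an edge of direction $i$. A \emph{folding} is a
type-preserving map $F:\Z^2\to P$ that sends neighbours to neighbours. It
defines a pattern: the edge between $z$ and $z+f_i$ gets the colour $c$ for
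which $F(z+f_i)-F(z)=\omega_c$. The three differences around a vertex sum to
zero, so the three colours there are distinct. Where $F$ takes its values in a
single triangle, the pattern agrees with a member of $\cF_3$.

Suppose that $F(z+\lambda)=F(z)+Y(\lambda)$ for all $\lambda\in\Lambda_0$, where
$Y=(Y_1,Y_2,Y_3)$ is linear. Sum $F(z+f_i)-F(z)$ over $\Z^2/\Lambda_0$. The sum
is $n_0Y(f_i)$, and its $c$th coordinate shows that colour $c$ has
$n_0/3+n_0Y_c(f_i)$ edges of direction $i$. Its class is therefore
\begin{equation}\label{eq:class}
 v_c=(n_0/3,\,n_0/3)+n_0\bigl(-Y_c(u_2),\,Y_c(u_1)\bigr).
\end{equation}
Note that $\eta\mapsto n_0(-\eta(u_2),\eta(u_1))$ is an isomorphism from
$\Lambda_0^*$ onto $\Lambda_0$.

\begin{proposition}\label{prop:fold}
Let $d=3$. For every $R$, if $\Lambda$ is sparse enough, then $D(\Lambda)$ has
an $(R,6)$-tame factorization in which each colour has an odd number of cycles.
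\end{proposition}
\begin{proof}
We may assume that $R$ is large. Fix $b\in\Z_2$, take vectors $v_1,v_2,v_3$ from
Lemma~\ref{lem:classes}, and define $Y$ by~\eqref{eq:class}. The linear map
$Y^0$ with $Y^0(f_i)=\omega_i$ is itself a folding, so its classes lie in
$\Lambda_0$. Hence $Y-Y^0$ has integer coordinates on $\Lambda_0$. It follows
that $Y(\lambda)$ lies in $P$ and has type $\tau(\lambda)$ for all
$\lambda\in\Lambda_0$. Since $\Lambda_0$ is a direct summand of $\Lambda$, we
can extend $Y$ linearly to $\R^3$ so that
\begin{equation}\label{eq:type}
 Y(x,t)\in P\text{ has type }\tau(x)\qquad\text{for all }(x,t)\in\Lambda.
\end{equation}

Adding an element of $6\Hom(\Lambda,P)$ to $Y$ preserves~\eqref{eq:type} and
changes each $v_c$ by an element of $2\Lambda_0$. So it preserves the values
$Q(v_c)=b$. By Lemma~\ref{lem:dense}, we may thus assume that $Y$ is within
$\delta$ of the map
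\[
 (x,t)\longmapsto\gamma\,Y^0(x)+\ep t\,(1,0,-1),
 \qquad\text{where }\ep\ll1/R,\quad\gamma\ll\ep/R,\quad\delta\ll\gamma.
\]

Draw the face centres of a layer $t$ as an equilateral lattice of side one.
Pull back the triangulation of the target plane by $x\mapsto Y(x,t)+y_0$, where
$y_0$ is generic. This gives a triangulation of the layer by nearly equilateral
triangles of side about $1/\gamma$, whose edges avoid the face centres.

For each vertex $p$ of this large triangulation, choose a face $z_p$ within
distance two whose type is that of the corresponding point of $P$. Redraw the
six edges at $p$ inside a disc of fixed radius so that they leave the centre of
$z_p$ as straight rays at angles of exactly $60^\circ$. Let them run straight
for distance ten, stay more than two apart afterwards, and avoid all other face
centres. A segment between neighbouring faces, neither of which is $z_p$,
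subtends at most $60^\circ$ at $z_p$. Hence every such segment meets at most
one edge of the redrawn triangulation.

Let $F(z_p)$ be the point of $P$ corresponding to $p$. For any other face $z$,
take the target triangle whose redrawn preimage contains $z$, and let $F(z)$ be
its vertex of type $\tau(z)$. We claim that $F$ is a folding. The neighbours of
$z_p$ lie in triangles that have $F(z_p)$ as a vertex. Any other two
neighbouring faces lie in the same triangle or in two triangles with a common
edge. Such triangles differ in a vertex of only one type, and the two faces
have different types. So in each case the two images are distinct vertices of
one triangle.

By~\eqref{eq:type}, the redrawing can be done invariantly under $\Lambda$. The
foldings of the layers then satisfy
$F_{t'+t}(z+x)=F_{t'}(z)+Y(x,t)$ for $(x,t)\in\Lambda$. We obtain a
factorization of $D(\Lambda)$ in which $Q$ takes the value $b$ on every class
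in every layer.

Inside a box of radius $R$, a layer can differ from a member of $\cF_3$ only if
a line of the large triangulation passes near the box. For each of the three
pairs $c,c'$, the form $Y_c-Y_{c'}$ changes by at least $\ep/2$ from layer to
layer. Near the box it varies by much less than $\ep$ within a layer, and by
less than one in total. Each pair therefore spoils at most one layer, and the
factorization is $(R,3)$-tame.

Finally, use this construction with $b=[\Gamma:\langle e_3\rangle]+1$ on the
layers $t\equiv0\pmod g$, and with $b=0$ on all other layers. The result is
$\Lambda$-invariant and $(R,6)$-tame. By Lemma~\ref{lem:sign}, each colour has
an odd number of cycles.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Let $\Lambda$ be the lattice of relations among the generators, and take $R$
from Theorem~\ref{thm:joining} with $q=6$. If $C_d$ is large, then $\Lambda$ is
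sparse enough for that theorem and for Propositions~\ref{prop:twist}
and~\ref{prop:fold}. The first proposition supplies the required factorization
for $d\ge4$, and the second supplies it for $d=3$.
\end{proof}

\section{Consequences}\label{sec:consequences}
We use the following observation, as in~\cite{Park}. Suppose that each factor of
a Cartesian product contains $t$ arc-disjoint spanning subdigraphs. Then the
products of the $i$th subdigraphs, for $1\le i\le t$, are arc-disjoint and
spanning. They partition the arcs of the product if the given subdigraphs
partition the arcs of each factor.

\subsection{A constant independent of the dimension}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=\max\{C_d:3\le d\le44\}$. A nonzero relation among the generators of a
torus has a coefficient that is a nonzero multiple of some side. So
Theorem~\ref{thm:cayley} settles $d\le44$.

Let $d\ge45$ and use induction. The interval $[d/9,d/5]$ has length at least
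four, so it contains an integer $s\equiv d\pmod4$. Write $d=5s+4j$, where
$0\le j\le s$, and put $t=s+2j$. Then $d=3s+2t$ and $5\le s\le t<d$. Divide the
cycles into three groups of size $s$ and two groups of size $t$. By induction,
the product of each group has a Hamilton decomposition.

The product of the first three groups is therefore partitioned into $s$
spanning three-dimensional tori with sides at least $C$. Decompose $j$ of these
into three Hamilton cycles each. This leaves a partition into $s+2j=t$ spanning
pieces, each a cycle or a three-dimensional torus. Multiply the $i$th piece by
the $i$th Hamilton cycles of the last two groups. The whole torus is now
partitioned into spanning tori of dimension three or five, with sides at least
$C$. Each of these has a Hamilton decomposition.
\end{proof}

\subsection{Cartesian products and circulants}
The product theorem in~\cite{Park} requires factors of equal order. For at
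least three large factors this hypothesis can be dropped.

\begin{corollary}\label{cor:products}
Let $d\ge3$. Suppose that each of the digraphs $G_1,\ldots,G_d$ has at least $C$
vertices and a decomposition into $r$ directed Hamilton cycles. Then
$G_1\square\cdots\square G_d$ has a decomposition into $dr$ directed Hamilton
cycles.
\end{corollary}
\begin{proof}
The product is partitioned into $r$ spanning tori with sides $|V(G_i)|$.
\end{proof}

\begin{corollary}\label{cor:circulant}
Fix $d\ge3$. Among the $d$-tuples that generate $\Z_n$, the proportion whose
Cayley digraph has a Hamilton decomposition is $1-O_d(1/n)$.
\end{corollary}
\begin{proof}
At least $n^d\prod_p(1-p^{-d})$ tuples generate $\Z_n$, where the product is
over all primes. Each of the boundedly many relations excluded in
Theorem~\ref{thm:cayley} is satisfied by at most $C_dn^{d-1}$ tuples.
\end{proof}

\subsection{Arbitrary sides}
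\begin{proof}[Proof of Corollary~\ref{cor:packing}]
Choose an even $t\ge4$ with $2^t\ge C$, and put $K=(t+C+1)t$. We may assume that
$d>K$. Set aside $t^2$ of the cycles. Group as many of the others as possible
into blocks of $t$, where the cycles in a block either have one common length
below $C$ or all have length at least $C$. Fewer than $Ct$ cycles remain, and we
set these aside too. The number $b$ of blocks satisfies $bt\ge d-(t+C)t$, so
$b\ge2$.

The product of each block decomposes into $t$ Hamilton cycles of length at
least $2^t\ge C$. For long cycles this is Theorem~\ref{thm:main}, and for a
common length $m\ge3$ it is the equal-side theorem~\cite{Park}. For length two,
the product is the $t$-cube with both orientations of every edge. The
undirected cube is a product of $t/2$ four-cycles, so it has a Hamilton
decomposition~\cite{AS}, and we traverse each cycle in both directions.

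Divide the cycles set aside into $t$ groups, each of size at least $t$. By
Curran and Witte~\cite{CW}, the product of each group has a Hamilton cycle, and
its length is at least $C$. The product of all the cycles set aside thus
contains a spanning $t$-dimensional torus with sides at least $C$. By
Theorem~\ref{thm:main}, it contains $t$ arc-disjoint Hamilton cycles.

The whole product therefore contains $t$ arc-disjoint spanning tori of dimension
$b+1\ge3$, with sides at least $C$. Theorem~\ref{thm:main} gives
$t(b+1)\ge d-K$ arc-disjoint Hamilton cycles.
\end{proof}

\section{Further questions}\label{sec:questions}
The obstruction in Theorem~\ref{thm:obstruction} rests on the fact that, in
dimension three, the sign of a colour is determined by its homology classes.
Property (F4) shows that this rigidity fails in higher dimensions. We know of no
obstruction there, but our argument needs many independent consecutive layers,
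which a short side does not allow.

\begin{question}
Does every Cartesian product of at least four directed cycles have a Hamilton
decomposition?
\end{question}

\begin{question}
Are the tori of Theorem~\ref{thm:obstruction} the only three-dimensional tori
with all sides at least three that have no Hamilton decomposition? In
particular, does Theorem~\ref{thm:main} hold with $C=4$?
\end{question}

\end{document}
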